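\documentclass[11pt,a4paper]{amsart}
\usepackage{tikz}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\KG}{KG}

\title[Claws, short cycles and $G$-stable Kneser graphs]{Claws, short cycles and the chromatic number of $G$-stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The $G$-stable Kneser graph $\KG(G,k)$ is the disjointness graph of the independent $k$-sets of a graph $G$. If $G$ has $n\geq 2k$ vertices, then $\chi(\KG(G,k))\leq n-2k+2$, and $G$ is called $k$-tight when this bound is attained. Arana, Haxell, Kaiser and Stehl\'ik proved that a $k$-tight graph with $n\geq 2k+1$ has maximum degree at most $2$ and has no cycle of length at most $4k-4$ as a proper subgraph. We give a short proof of their theorem. One coloring, verified by a direct count, handles all cycle lengths from $2k+1$ to $4k-4$. No induction and no homomorphisms between Kneser graphs are needed.
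\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 2$ and let $G$ be a graph on $n\geq 2k$ vertices. The \emph{$G$-stable Kneser graph} $\KG(G,k)$ has one vertex for each independent $k$-set of $G$, two such sets being adjacent when they are disjoint. For edgeless $G$ this is the usual Kneser graph. Kneser~\cite{Kne55} colored it with $n-2k+2$ colors, and Lov\'asz~\cite{Lov78} proved that fewer do not suffice. Adding edges to $G$ can only delete vertices from $\KG(G,k)$, so $n-2k+2$ colors suffice for every $G$. Schrijver~\cite{Sch78} showed that all of them are still needed when $G$ is the cycle $C_n$.

Arana, Haxell, Kaiser and Stehl\'ik~\cite{AHKS26} call $G$ \emph{$k$-tight} if $\chi(\KG(G,k))=n-2k+2$, and ask for a description of these graphs. For $k=2$ and $n\geq5$, the answer follows from work of Daneshpajouh, Meunier and Mizrahi~\cite{DMM21}: each component must be a path or a cycle on five or more vertices, and this suffices. The main theorem of~\cite{AHKS26} extends the necessity part to all $k$.

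\begin{theorem}[{\cite[Theorem~1.2]{AHKS26}}]\label{thm:main}
  Let $k\geq 2$ and let $G$ be a graph on $n\geq 2k+1$ vertices. Suppose that $G$ has maximum degree at least $3$, or that some cycle of length at most $4k-4$ is a proper subgraph of $G$. Then $\chi(\KG(G,k))\leq n-2k+1$, so $G$ is not $k$-tight.
\end{theorem}

The converse is conjectured in~\cite{AHKS26}. Our purpose here is to give a simpler, self-contained proof of Theorem~\ref{thm:main}.

The difficult case is a cycle of length $t$, where $2k+1\leq t\leq 4k-4$, together with an isolated vertex. It is settled in~\cite{AHKS26} in three stages. A coloring for $t=4k-4$ is verified by two inductions on $k$. It is then transferred to $t=4k-5$ and verified again. Finally, the other lengths are reached by iterating a homomorphism that lowers both $t$ and $k$.

We replace these stages by a single argument, based on two ideas. First, we cut the cycle into paths of arbitrary even orders, separated by vertices called centers, and define the coloring using only the centers and the ends of the paths. All lengths can then be treated at once. Second, we show that an uncolored set containing $q$ centers would miss both ends of at least $q$ paths. It would thus lose on the paths all that it gains from the centers, and have fewer than $k$ elements.

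Several ingredients come from~\cite{AHKS26}: the reduction to subgraphs, the $2$-colorings for claws and for short even cycles, and the use of one color class for each center $v$, determined by a set $N(v)$. For $t=4k-4$, our sets $N(v)$ are theirs with half of them enlarged, and our single center for odd $t$ corresponds to their merging of two centers. The classes are of the type introduced by Hilton and Milner~\cite{HM67}, which Kiselev and Kupavskii~\cite[Section~2]{KK22} had earlier used to color Kneser graphs. No result from these papers is assumed in the proof.

\section{Explicit colorings}\label{sec:colorings}

We begin with the obstructions that fit into $2k+1$ vertices. A \emph{claw} is a subgraph $K_{1,3}$, consisting of a \emph{root} and three \emph{leaves}.

\begin{lemma}\label{lem:small}
  Let $k\geq 2$. If a graph $H$ on $2k+1$ vertices contains a claw or a cycle of length at most $2k$, then $\KG(H,k)$ is bipartite.
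\end{lemma}

\begin{proof}
  Let $AB$ be any edge of $\KG(H,k)$. Then $A\cup B$ misses just one vertex $w$, and $A,B$ form a proper $2$-coloring of $H-w$. In each case we name a property, not depending on the edge, that exactly one of $A$ and $B$ has.

  For a claw, the property is to contain at least two leaves. If $w$ is not a leaf, the three leaves are shared between $A$ and $B$. If $w$ is a leaf, the other two both lie in the set that avoids the root.

  For an odd cycle, fix a vertex $z$ outside it. Since $w$ must lie on the cycle, exactly one of $A$ and $B$ contains $z$.

  For an even cycle $C$, fix one side $X$ of its bipartition. The graph $C-w$ is connected and meets $X$, so exactly one of $A$ and $B$ meets $X$.
\end{proof}

The longer cycles are covered by the following statement, which is Corollary~2.13 in~\cite{AHKS26}.

\begin{theorem}\label{thm:cycle}
  If $2k+1\leq t\leq 4k-4$, then $\chi(\KG(C_t\sqcup K_1,k))\leq t-2k+2$.
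\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cycle}}

Denote the isolated vertex by $\infty$, and put $s=\lceil t/2\rceil-k+1$. The bounds on $t$ give $2\leq s\leq k-1$, so we can write $k-1=p_1+\dots+p_s$ with positive integers $p_i$. Since $2(k-1)+2s=2\lceil t/2\rceil$, we can cut the cycle into consecutive pieces
\[
  P_1,\ c_1,\ d_1,\quad P_2,\ c_2,\ d_2,\quad\dots,\quad P_s,\ c_s,\ d_s,
\]
where $P_i$ is a path on $2p_i$ vertices running from $a_i$ to $b_i$, the $c_i$ and $d_i$ are single vertices, and $c_1$ is left out if $t$ is odd (see Figure~\ref{fig:cut}). The vertices $c_i$ and $d_i$ are the \emph{centers} of \emph{index} $i$. There are $t-2k+2$ centers in all.

An independent set $A$ has at most $p_i$ vertices on $P_i$. We call $P_i$ \emph{blocked} if $A$ contains neither $a_i$ nor $b_i$; in that case $A$ has at most $p_i-1$ vertices on $P_i$. Summing over the paths, we get
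\begin{equation}\label{eq:count}
  |A\setminus\{\infty\}|\ \leq\ k-1+\#\{\text{centers in }A\}-\#\{\text{blocked paths}\}.
\end{equation}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=1.6]
    \draw[semithick] (0,0) circle (1);
    \foreach \i/\j in {0/3,6/7,10/11} {
      \pgfmathsetmacro{\from}{128.6-\i*360/14}
      \pgfmathsetmacro{\till}{128.6-\j*360/14}
      \draw[line width=2.5pt] (\from:1) arc (\from:\till:1);
    }
    \foreach \i/\lab/\col in {0/a_1/black, 1/{}/black, 2/{}/black,
        3/b_1/black, 4/c_1/white, 5/d_1/white, 6/a_2/black, 7/b_2/black,
        8/c_2/white, 9/d_2/white, 10/a_3/black, 11/b_3/black,
        12/c_3/white, 13/d_3/white} {
      \pgfmathsetmacro{\ang}{128.6-\i*360/14}
      \node[circle,draw,fill=\col,minimum size=6pt,inner sep=0] at (\ang:1) {};
      \node at (\ang:1.22) {\scriptsize ${\lab}$};
    }
    \node[circle,draw,fill=black,minimum size=6pt,inner sep=0] at (0,0) {};
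    \node at (0,-0.2) {\scriptsize $\infty$};
  \end{tikzpicture}
  \caption{The pieces for $k=5$, $t=14$ and $(p_1,p_2,p_3)=(2,1,1)$. The paths $P_i$ are bold and the centers are white.}
  \label{fig:cut}
\end{figure}

Put $b_{s+1}=\infty$, and for the centers of index $i$ define
\begin{align*}
  N(c_i)&=\{\infty,a_1\}\cup\{a_2,\dots,a_i\}\cup\{b_{i+1}\},\\
  N(d_i)&=\{\infty,b_1\}\cup\{a_2,\dots,a_i\}\cup\{b_{i+1}\},
\end{align*}
where the middle set is empty for $i=1$. We make one exception: if $t$ is odd, so that $d_1$ is adjacent to $b_1$, we set $N(d_1)=\{\infty,b_2\}$.

Allow an independent $k$-set $A$ to take the center $v$ as its color if
\[
  N(v)\subseteq A,\qquad\text{or}\qquad v\in A\ \text{ and }\ A\cap N(v)\neq\varnothing.
\]
Two sets that may both take color $v$ intersect, either in $v$ or in an element of $N(v)$. It therefore remains to show that every independent $k$-set may take some color. The next two lemmas do this.

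\begin{lemma}\label{lem:nocenter}
  If an independent $k$-set $A$ contains no center, then $N(v)\subseteq A$ for some center $v$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:count}, $\infty\in A$ and no path is blocked. Take the least $i\geq1$ with $b_{i+1}\in A$; it exists because $b_{s+1}=\infty$. Then $A$ avoids $b_2,\dots,b_i$, so it contains $a_2,\dots,a_i$. It also contains $a_1$ or $b_1$. Hence $A$ contains $N(v)$ for a center $v$ of index $i$.
\end{proof}

\begin{lemma}\label{lem:center}
  If an independent $k$-set $A$ contains a center, then it contains a center $v$ such that $A\cap N(v)\neq\varnothing$.
\end{lemma}

\begin{proof}
  Suppose that $A$ contains exactly $q\geq1$ centers, and that $A\cap N(v)=\varnothing$ for each of them. Thus every center $v\in A$ \emph{excludes} from $A$ both the elements of $N(v)$ and its own neighbors on the cycle. In particular, $\infty\notin A$. We show that at least $q$ paths are blocked, so that~\eqref{eq:count} gives the contradiction $|A|\leq k-1$.

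  If all centers in $A$ are of the form $c_i$, then each blocks the path preceding it, since $c_i$ excludes its neighbor $b_i$ and also $a_i\in N(c_i)$.

  If all centers in $A$ are of the form $d_i$, then each blocks the path following it. Indeed, for $i<s$ the center $d_i$ excludes its neighbor $a_{i+1}$ and also $b_{i+1}\in N(d_i)$, while $d_s$ excludes its neighbor $a_1$ and also $b_1\in N(d_s)$.

  If both forms occur, then $P_1$ is blocked, since every $c_i$ excludes $a_1$ and every $d_i$ excludes $b_1$. As $c_i$ and $d_i$ are adjacent, the centers in $A$ have distinct indices; let $j$ be the largest. For each of the other $q-1$ indices $i$, the center of index $i$ excludes $b_{i+1}$ and the center of index $j$ excludes $a_{i+1}$. So $P_{i+1}$ is blocked, and together with $P_1$ this makes $q$ paths.
\end{proof}

Theorem~\ref{thm:cycle} follows.

\subsection{Proof of Theorem~\ref{thm:main}}

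It is enough to find a subgraph $H$ of $G$ with $\chi(\KG(H,k))\leq |V(H)|-2k+1$. Indeed, an independent $k$-set of $G$ lying in $V(H)$ is independent in $H$ and can keep its color from $\KG(H,k)$. Every other independent $k$-set can be colored by one of its elements outside $H$. This adds $n-|V(H)|$ colors, for a total of at most $n-2k+1$.

If $G$ contains a claw or a cycle of length at most $2k$, let $H$ be a subgraph on $2k+1$ vertices containing it, and apply Lemma~\ref{lem:small}. Otherwise $G$ has maximum degree at most $2$ and properly contains a cycle of length $t$ with $2k+1\leq t\leq 4k-4$. This cycle has no chord, so some vertex of $G$ lies outside it. Hence $G$ has a subgraph $H=C_t\sqcup K_1$, and Theorem~\ref{thm:cycle} gives $\chi(\KG(H,k))\leq t-2k+2=|V(H)|-2k+1$. \qed

\end{document}
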